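# Boundary blow-up solutions for the fractional Laplacian from slowly exploding $s$-harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abatangelo's theorem on large solutions asserts that both equations
$$(-\Delta)^s u=\pm f(x,u)\quad\text{in }\Omega$$
have nonnegative solutions blowing up at $\partial\Omega$, whatever the growth of $f\ge0$. We give a short construction. A sum of harmonic measures of thin exterior layers is $s$-harmonic and explodes so slowly that the nonlinear term stays in $L^q$. One application of Schauder's theorem then solves the equation.

For the minus sign this proves the assertion in full. For the plus sign the assertion is false as stated, already for linear $f$. We prove it for every $f$ by allowing negative values in one arbitrarily small ball outside $\overline\Omega$, and as stated under a smallness condition on $f$. We also reprove the full existence and nonexistence theorem for the minus sign with prescribed data.

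## 1 Introduction

This note concerns semilinear equations for the operator
$$(-\Delta)^su(x)=\mathcal A(n,s)\,PV\!\int_{\mathbb R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad 0<s<1,$$
and their *large solutions*, those tending to $+\infty$ at the boundary of the domain.

For the Laplacian, the existence of large solutions of $\Delta u=f(u)$ is governed by the growth condition of Keller [18] and Osserman [22]. For the fractional Laplacian, Felmer and Quaas [16] and Chen, Felmer and Quaas [11] treated power nonlinearities. Abatangelo [1] then observed that $s$-harmonic functions can themselves be large, and used them to remove all growth conditions. His construction [1, Theorem 1.2.11] is the theorem we revisit. Its proof needs a method of sub- and supersolutions, an approximation scheme for unbounded data, and an estimate of the explosion rate of Poisson integrals.

Later work has concentrated on prescribed data. Bogdan, Jarohs and Kania [9] apply Schauder's theorem under uniform integrability conditions. Biočić, Vondraček and Wagner [4] extend the results of [1] to other operators, and verify their hypotheses through sharp boundary estimates of potentials. Bogdan and Hansen [8] characterize solvability for increasing damping terms in balayage spaces. Chowdhury and Dattatreya [13] treat infinite cylinders.

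We share with these works the integral formulation and the use of Schauder's theorem. The simplification is to choose the exterior datum one layer at a time, by dominated convergence. The construction of large solutions then needs no explosion rate, no sub- and supersolution theorem and no approximating problems.

### 1.1 The notion of solution

As in [1], $\Omega\subset\mathbb R^n$ is a bounded $C^{1,1}$ domain, and $n>2s$, which is implicit there in the use of the Riesz kernel. Put
$$\mathcal C\Omega=\mathbb R^n\setminus\overline\Omega,\qquad \delta=\operatorname{dist}(\cdot,\partial\Omega),\qquad \varrho=\min\{\delta^{-s},\delta^{-n-2s}\}.$$
A function $g$ on $\mathcal C\Omega$ is *admissible* if $\int_{\mathcal C\Omega}|g|\varrho<\infty$.

Let $G$ be the Green function of $\Omega$, and write $G[\psi]=\int_\Omega G(\cdot,y)\psi(y)\,dy$. The test functions of [1] are the potentials $\varphi=G[\psi]$ with $\psi\in C_c^\infty(\Omega)$. They vanish outside $\Omega$ and satisfy $(-\Delta)^s\varphi=\psi$ in $\Omega$. For $\theta\in\partial\Omega$, set $D_s\varphi(\theta)=\lim_{\Omega\ni x\to\theta}\varphi(x)/\delta(x)^s$.

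**Definition 1.1.1** ([1]). Let $\lambda,\mu,\nu$ be Radon measures on $\Omega$, $\mathcal C\Omega$, $\partial\Omega$ with
$$\|(\lambda,\mu,\nu)\|:=\int\delta^s\,d|\lambda|+\int\varrho\,d|\mu|+|\nu|(\partial\Omega)<\infty .$$
A *weak solution* of
$$(-\Delta)^su=\lambda\ \text{ in }\Omega,\qquad u=\mu\ \text{ in }\mathcal C\Omega,\qquad Eu=\nu\ \text{ on }\partial\Omega$$
is a function $u\in L^1(\Omega)$ such that, for every test function $\varphi$,
$$\int_\Omega u\,(-\Delta)^s\varphi=\int_\Omega\varphi\,d\lambda-\int_{\mathcal C\Omega}(-\Delta)^s\varphi\,d\mu+\int_{\partial\Omega}D_s\varphi\,d\nu.\tag{1}$$

In semilinear problems $\lambda=\pm f(\cdot,u)\,dx$, so the definition includes $f(\cdot,u)\delta^s\in L^1(\Omega)$. When the exterior datum is a function $g$, we extend $u$ by $g$ to $\mathcal C\Omega$.

### 1.2 Hypotheses and main results

The assumptions on the nonlinearity are those of [1]:

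- *f.1)* $f$ is continuous on $\Omega\times\mathbb R$, and bounded on $\Omega\times I$ for each bounded interval $I$;
- *f.2)* $f(x,0)=0$, and $f(x,t)\ge0$ for $t>0$.

The envelope
$$F(x,t)=\max_{0\le\tau\le t}|f(x,\tau)|,\qquad t\ge0,$$
is continuous, nondecreasing in $t$, and bounded when $t$ is bounded. Below, a *large solution* is a weak solution, with admissible exterior values and $Eu=0$, that is continuous in $\Omega$ and tends to $+\infty$ at $\partial\Omega$.

**Theorem 1.2.1 (Large solutions).** *Let $f$ satisfy f.1) and f.2).*

*i) The equation $(-\Delta)^su=-f(x,u)$ has a large solution with $u\ge0$ in $\mathbb R^n$.*

*ii) For any open ball $B$ with $\overline B\subset\mathcal C\Omega$, the equation $(-\Delta)^sv=f(x,v)$ has a large solution with $v\ge0$ in $\mathbb R^n\setminus B$.*

*iii) The equation in ii) has a large solution with $v\ge0$ in all of $\mathbb R^n$ if*
$$\|G[F(\cdot,a)]\|_\infty<a\quad\text{for some }a>0.\tag{2}$$

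Condition (2) holds if $f(x,t)=o(t)$, uniformly in $x$, either as $t\downarrow0$ or as $t\uparrow\infty$. In particular it holds for $c|t|^p$ with any $c>0$ and any positive $p\ne1$. It also holds for all sufficiently small multiples of any $f$.

In [1, Theorem 1.2.11] it is asserted that $v\ge0$ in $\mathbb R^n$ for every $f$. We do not prove that, because it is false.

**Proposition 1.2.2.** *There is $\Lambda=\Lambda(n,s,\Omega)>0$ with the following property. If $f(x,t)\ge\Lambda t$ for $t\ge0$, then every weak or distributional solution of $(-\Delta)^sv=f(x,v)$ in $\Omega$ that is nonnegative in $\mathbb R^n$ vanishes almost everywhere.*

The function $f(x,t)=\Lambda t$ satisfies f.1) and f.2), so negative values are unavoidable in general. Indeed, the exterior datum used in [1, §4.2] is negative far from $\Omega$. Part ii) confines the negative values to an arbitrarily small ball and keeps every other conclusion.

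In [1], part i) is deduced from the following theorem [1, Theorem 1.2.12]. We do not need it for that purpose, but the same tools prove it in full.

**Theorem 1.2.3 (Prescribed data).** *Let $f$ satisfy f.1) and f.2), let $g\ge0$ be admissible, let $0\le h\in C(\partial\Omega)$, and put $p^*=\frac{1+s}{1-s}$. Consider the problem*
$$(-\Delta)^su=-f(x,u)\ \text{ in }\Omega,\qquad u=g\ \text{ in }\mathcal C\Omega,\qquad Eu=h\ \text{ on }\partial\Omega.$$

*i) A nonnegative weak solution exists if $h\equiv0$. One also exists if $f(x,t)\le a_1+a_2t^p$ for $t>0$, with $a_1,a_2\ge0$ and $0\le p<p^*$.*

*ii) No weak solution exists if $h\not\equiv0$ and $f(x,t)\ge b\,t^{p^*}$ for $t>T$, with $b,T>0$.*

*iii) If $f$ is nondecreasing in $t$, there is at most one nonnegative weak solution.*

Section 2 contains the linear tools, and Section 3 proves the three statements. No result of [1] is assumed.

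### Notations

We fix $q=2n/s$, with conjugate exponent $q'$. The space $C_0(\Omega)$ consists of the continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$, with the supremum norm. We write $a\wedge b=\min\{a,b\}$, and $\asymp$ for two-sided bounds with positive constants.

## 2 Linear theory

### 2.1 Preliminaries on the kernels

We use four classical facts; see [7] for a general account. For $n=1$ they follow from the explicit kernels of an interval.

**(K1)** The function $G$ is symmetric, continuous off the diagonal of $\Omega\times\Omega$, and zero when either variable is outside $\Omega$. One has $G[(-\Delta)^s\varphi]=\varphi$ for $\varphi\in C_c^\infty(\Omega)$. Moreover [12, 20],
$$G(x,y)\asymp|x-y|^{-n}\big(|x-y|^2\wedge\delta(x)\delta(y)\big)^s,\qquad x,y\in\Omega .$$

**(K2)** Let $\eta_r$ be the probability density proportional to $|x|^{-n}(|x|^2-r^2)^{-s}\chi_{\{|x|>r\}}$. If $r<\delta(x)$ and $x\in\Omega$, then $G(x,y)\ge(\eta_r*G(\cdot,y))(x)$, with equality when $|x-y|>r$.

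**(K3)** The Poisson kernel is
$$P(x,y)=\mathcal A(n,s)\int_\Omega G(x,z)|z-y|^{-n-2s}\,dz,\qquad x\in\Omega,\ y\in\mathcal C\Omega.$$
It has integral $1$ in $y$ [5], and $P(x,y)\le C_K\varrho(y)$ for $x$ in a compact set $K\subset\Omega$ [12].

**(K4)** The limit $M(x,\theta)=\lim_{\Omega\ni y\to\theta}G(x,y)/\delta(y)^s$ exists for $\theta\in\partial\Omega$, by [23, Theorem 1.2] applied to $G(x,\cdot)$ cut off near its pole. The function $M(\cdot,\theta)$, extended by zero, is a multiple of the Martin kernel. It is therefore continuous in $\Omega$ and equal to $\eta_r*M(\cdot,\theta)$ at points $x\in\Omega$ with $\delta(x)>r$ [6].

We write $P[\cdot]$ and $M[\cdot]$ for the corresponding integral operators. A Poisson integral is a Green potential:
$$P[g]=G[\kappa_g]\ \text{ in }\Omega,\qquad \kappa_g(z)=\mathcal A(n,s)\int_{\mathcal C\Omega}\frac{g(y)}{|z-y|^{n+2s}}\,dy.\tag{3}$$

By distinguishing whether $\delta(y)\le2|x-y|$ or not, one sees that $|x-y|^2\wedge\delta(x)\delta(y)\le2|x-y|\delta(x)$. Hence (K1) gives
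$$G(x,y)\le C\delta(x)^s|x-y|^{s-n},\qquad G[1]\asymp\delta^s,\qquad M(x,\theta)\asymp\delta(x)^s|x-\theta|^{-n}.\tag{4}$$

**Lemma 2.1.1.** *The operator $G:L^q(\Omega)\to C_0(\Omega)$ is compact.*

*Proof.* If $x_j\to x$ in $\overline\Omega$, then $G(x_j,\cdot)\to G(x,\cdot)$ almost everywhere. Since $(n-s)q'<n$, estimate (4) bounds this sequence in $L^r$ for some $r>q'$. It therefore converges in $L^{q'}$. Thus $x\mapsto G(x,\cdot)$ is continuous from $\overline\Omega$ to $L^{q'}$ and vanishes on $\partial\Omega$. The Arzelà–Ascoli theorem concludes the proof. ∎

In particular, $P(\cdot,y)$ is continuous. By (K3), $P[g]$ is then finite and continuous in $\Omega$ for every admissible $g$.

### 2.2 Weak solutions as potentials

The next lemma is the linear theorem [1, Theorem 1.2.8], proved by essentially the original computation.

**Lemma 2.2.1.** *The problem in Definition 1.1.1 has exactly one weak solution,*
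$$U=G[\lambda]+P[\mu]+M[\nu],\qquad\text{and}\qquad \|U\|_{L^1(\Omega)}\le C\|(\lambda,\mu,\nu)\|.$$
*Identity (1) also holds for all $\varphi\in C_c^\infty(\Omega)$, so weak solutions are distributional solutions.*

*Proof.* Let $\psi$ be bounded and $\varphi=G[\psi]$. For $y\in\mathcal C\Omega$ and $\theta\in\partial\Omega$,
$$-(-\Delta)^s\varphi(y)=\mathcal A(n,s)\int_\Omega\frac{\varphi(z)\,dz}{|z-y|^{n+2s}}=\int_\Omega P(x,y)\psi(x)\,dx,\qquad D_s\varphi(\theta)=\int_\Omega M(x,\theta)\psi(x)\,dx .$$
The first formula follows from Fubini's theorem. The second follows from Vitali's theorem, because $G(x,y)/\delta(y)^s\le C|x-y|^{s-n}$.

For $\psi=1$ we have $\varphi\le C\delta^s$. Since $|z-y|\ge\max\{\delta(z),\delta(y)\}$, the two quantities above are then at most $C\varrho(y)$ and $C$. Tonelli's theorem gives the $L^1$ bound.

By Fubini's theorem, the right-hand side of (1) equals $\int_\Omega U\psi$ for every bounded $\psi$. Letting $\psi$ range over $C_c^\infty(\Omega)$ proves existence and uniqueness. The last claim follows by taking $\psi=(-\Delta)^s\varphi|_\Omega$. ∎

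We also need the classical domination principle. Its use for semilinear equations follows [3, 8].

**Lemma 2.2.2.** *Let $\psi,\sigma\ge0$ be measurable, let $0\le h\in C(\partial\Omega)$, and put $W=G[\sigma]+M[h]$. If $G[\psi]\le W$ almost everywhere on $\{\psi>0\}$, then $G[\psi]\le W$ in $\Omega$.*

By (3), the lemma applies to $W=P[g]+M[h]$ when $g\ge0$.

*Proof.* By inner regularity and monotone convergence, we may assume that $\psi$ is bounded and vanishes outside a compact set $K\subset\Omega$ on which $G[\psi]\le W$.

The function $z=G[\psi]-W$ is upper semicontinuous in $\Omega$, zero outside $\Omega$, and bounded above by $G[\psi]\in C_0(\Omega)$. If it is positive somewhere, it attains a positive maximum at some $x\in\Omega\setminus K$. For small $r$, (K2) and (K4) give $z(x)\le(\eta_r*z)(x)$. But $(\eta_r*z)(x)<z(x)$, because $\eta_r(x-\cdot)$ gives positive mass to $\mathcal C\Omega$. This is a contradiction. ∎

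### 2.3 Slowly exploding $s$-harmonic functions

The following lemma replaces the study of explosion rates.

**Lemma 2.3.1.** *Let $f$ satisfy f.1), and let $a\ge0$ and $\varepsilon>0$. There is an admissible $g\ge0$ such that $H=P[g]$ tends to $+\infty$ at $\partial\Omega$ and*
$$\|F(\cdot,a+H)-F(\cdot,a)\|_q\le\varepsilon .$$

*Proof.* Let $\omega_r=P[\chi_{\{\delta<r\}}]$. Then $0\le\omega_r\le1$, and $\omega_r\to0$ pointwise as $r\downarrow0$. By (3), $1-\omega_r=P[\chi_{\{\delta\ge r\}}]$ is the Green potential of a bounded function. So, for fixed $r$, we have $\omega_r\to1$ at $\partial\Omega$.

Set $H_0=0$ and $H_k=H_{k-1}+\omega_{r_k}$. By dominated convergence we can choose $r_k\in(0,2^{-k}]$, one after the other, so that
$$\|F(\cdot,a+H_k)-F(\cdot,a+H_{k-1})\|_q\le2^{-k}\varepsilon .$$
The datum $g=\sum_k\chi_{\{\delta<r_k\}}$ is at most $\log_2^+(1/\delta)$, so it is admissible, and $H_k\uparrow H=P[g]$. Since $H\ge H_k$ and $H_k\to k$ at $\partial\Omega$, the function $H$ blows up there. The norm bound follows by summing and applying Fatou's lemma. ∎

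### 2.4 Correcting a potential from an exterior ball

This subsection is needed only for Theorem 1.2.1 ii). The density statement in the proof is a form of the approximation theorems of Dipierro, Savin and Valdinoci [14] and of Ghosh, Salo and Uhlmann [17]. We prove it by applying the Laplacian repeatedly to the kernel, an idea used by Krylov [19].

**Lemma 2.4.1.** *Let $B$ be an open ball with $\overline B\subset\mathcal C\Omega$, and let $R>0$. Let $\mathcal K$ be the closure of $\{G[\psi]:\|\psi\|_q\le R\}$ in $C_0(\Omega)$. There is a continuous map $z\mapsto\gamma_z$ from $\mathcal K$ into a finite-dimensional subspace of $C_c^\infty(B)$ such that*
$$\|z-P[\gamma_z]\|_\infty\le1 .$$

*Proof.* We first show that $\{\kappa_\gamma:\gamma\in C_c^\infty(B)\}$ is dense in $L^q(\Omega)$. Suppose that $\sigma\in L^{q'}(\Omega)$ annihilates this space, and put
$$U_\alpha(y)=\int_\Omega\sigma(x)|x-y|^{-\alpha}\,dx,\qquad y\in B.$$
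Then $U_{n+2s}=0$. Since $\Delta U_\alpha=\alpha(\alpha+2-n)U_{\alpha+2}$, we get $U_{n+2s+2k}=0$ for all integers $k\ge0$.

For fixed $y\in B$, polynomials in $|x-y|^{-2}$ approximate $|x-y|^{n+2s}e^{-|x-y|^2}$ uniformly on $\Omega$. Hence $\sigma*e^{-|\cdot|^2}=0$ in $B$. This convolution is real analytic, so it vanishes identically. Taking Fourier transforms gives $\sigma=0$, which proves the density.

By (3) and Lemma 2.1.1, the compact set $\mathcal K$ is therefore covered by finitely many open unit balls with centres $P[\gamma_1],\dots,P[\gamma_m]$, where $\gamma_i\in C_c^\infty(B)$. Take a continuous partition of unity $\beta_1,\dots,\beta_m$ on $\mathcal K$ subordinate to this cover, and set $\gamma_z=\sum_i\beta_i(z)\gamma_i$. ∎

## 3 The semilinear problem

We use Schauder's theorem in this form: a continuous self-map of a nonempty closed convex subset of $C_0(\Omega)$ has a fixed point if its range is relatively compact.

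In each application below, the nonlinear term is bounded in absolute value by one fixed function in $L^q(\Omega)$. Continuity then follows from dominated convergence, and compactness from Lemma 2.1.1. Lemma 2.2.1 turns each fixed point into a weak solution.

### 3.1 Large solutions: proof of Theorem 1.2.1

**Lemma 3.1.1.** *Let $f$ satisfy f.1) and f.2). Let $H=P[g]+M[h]$, where $g\ge0$ is admissible and $0\le h\in C(\partial\Omega)$. If $F(\cdot,H)\in L^q(\Omega)$, there is a function $u$ with*
$$u=H-G[f(\cdot,u)],\qquad 0\le u\le H,\qquad H-u\in C_0(\Omega).$$

*Proof.* The map $w\mapsto G[f(\cdot,(H-w)^+)]$ sends the cone $\{w\in C_0(\Omega):w\ge0\}$ into itself, and its nonlinear term is at most $F(\cdot,H)$. So it has a fixed point $w=G[\psi]$, where $\psi=f(\cdot,(H-w)^+)$. Since $f(x,0)=0$, we have $w<H$ on $\{\psi>0\}$. Lemma 2.2.2 gives $w\le H$ everywhere. Take $u=H-w$. ∎

*Proof of i).* Take $H$ from Lemma 2.3.1 with $a=0$ and $\varepsilon=1$, and apply Lemma 3.1.1 with $h=0$. The solution is nonnegative and differs from $H$ by an element of $C_0(\Omega)$, so it is large. ∎

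*Proof of iii).* Take $a$ as in (2). By Lemmas 2.1.1 and 2.3.1 with $\varepsilon$ small, we can choose $H=P[g]$ so that $G[F(\cdot,a+H)]\le a$. Then $w\mapsto G[f(\cdot,H+w)]$ sends $\{w\in C_0(\Omega):0\le w\le a\}$ into itself. If $w$ is a fixed point, $v=H+w$ is a large solution with exterior values $g\ge0$. ∎

*Proof of ii).* Take $H=P[g]$ from Lemma 2.3.1 with $a=2$ and $\varepsilon=1$. Apply Lemma 2.4.1 with $R=1+\|F(\cdot,2+H)\|_q$.

If $w$ is in the closed unit ball of $C_0(\Omega)$, then $0\le1+H+w\le2+H$. Hence
$$z(w):=G[f(\cdot,1+H+w)]\in\mathcal K .$$
The map $w\mapsto z(w)-P[\gamma_{z(w)}]$ is continuous and sends the unit ball into a compact subset of itself. Let $w$ be a fixed point, and put $v=1+H+w$ and $\gamma=\gamma_{z(w)}$. Since $P[1]=1$,
$$v=P[1+g-\gamma]+G[f(\cdot,v)]\quad\text{in }\Omega .$$
Thus $v$ is a weak solution with exterior values $1+g-\gamma$, which are positive outside $B$. In $\Omega$ we have $v\ge H\ge0$, so $v$ is nonnegative there and blows up at the boundary. ∎

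**Remark 3.1.2.** The proof of ii) does not use f.2), so it covers nonlinearities of any sign. Combining approximate controllability with a fixed point theorem is a standard device in control theory; see [15].

### 3.2 Negative values are necessary: proof of Proposition 1.2.2

Fix a nonzero $\varphi\in C_c^\infty(\Omega)$ with $\varphi\ge0$. Wherever $\varphi$ vanishes, the defining integral gives $(-\Delta)^s\varphi<0$. The closed set $\{(-\Delta)^s\varphi\ge0\}$ is therefore a compact subset of $\{\varphi>0\}$. So, for $\Lambda$ large,
$$(-\Delta)^s\varphi<\Lambda\varphi\quad\text{everywhere in }\mathbb R^n .$$
If $v\ge0$ is a distributional solution and $f(x,t)\ge\Lambda t$ for $t\ge0$, then
$$0=\int_\Omega f(x,v)\varphi-\int_{\mathbb R^n}v\,(-\Delta)^s\varphi\ \ge\int_{\mathbb R^n}v\,\big(\Lambda\varphi-(-\Delta)^s\varphi\big).$$
Hence $v=0$ almost everywhere. Weak solutions are included by Lemma 2.2.1. ∎

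### 3.3 Prescribed data: proof of Theorem 1.2.3

Put $H=P[g]+M[h]$. By Lemma 2.2.1, the problem is to solve $u=H-G[f(\cdot,u)]$ with $f(\cdot,u)\delta^s\in L^1(\Omega)$. By (4) and symmetry,
$$\|G[\psi]\|_1\asymp\int_\Omega\psi\,\delta^s\qquad\text{for }\psi\ge0.\tag{5}$$

*Proof of i).* We use the domination principle to obtain an estimate of Brezis–Strauss type [10]. Lemma 3.1.1, applied to $f\wedge k$, gives
$$u_k=H-G[\psi_k],\qquad \psi_k=f(\cdot,u_k)\wedge k,\qquad 0\le u_k\le H.$$
For $N>0$, let $V_N=P[g\wedge N]+M[h]$ and $\Phi_N=F(\cdot,V_N)$. By (4), $V_N\le N+C\|h\|_\infty\delta^{s-1}$. Under either hypothesis, $\Phi_N\delta^s$ is integrable: if $h\equiv0$ then $\Phi_N$ is bounded, and otherwise $s-p(1-s)>-1$.

On the set $A=\{u_k>V_N\}$ we have
$$G[\psi_k\chi_A]\le H-u_k<H-V_N=P[(g-N)^+].$$
By Lemma 2.2.2, $G[\psi_k\chi_A]\le P[(g-N)^+]$ throughout $\Omega$. Outside $A$ we have $\psi_k\le\Phi_N$. By (5) and Lemma 2.2.1, for every $m>0$,
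$$\int_\Omega(\psi_k-m)^+\delta^s\le C\int_{\mathcal C\Omega}(g-N)^+\varrho+\int_\Omega(\Phi_N-m)^+\delta^s .$$
The right-hand side does not depend on $k$. It can be made arbitrarily small by choosing first $N$ and then $m$.

Thus the family $\{\psi_k\delta^s\}$ is uniformly integrable. Also, for each $m$ the family $\{G[\psi_k\wedge m]\}_k$ is relatively compact in $C_0(\Omega)$. By (5), $\{G[\psi_k]\}$ is then totally bounded in $L^1(\Omega)$.

Along a subsequence, $u_k\to u\ge0$ in $L^1$ and almost everywhere. By Vitali's theorem, $\psi_k\delta^s\to f(\cdot,u)\delta^s$ in $L^1$. Passing to the limit gives $u=H-G[f(\cdot,u)]$. ∎

*Proof of ii).* Suppose that $u$ is a weak solution, of any sign, and put $\psi=|f(\cdot,u)|$. Then
$$M[h]\le u^++G[\psi].\tag{6}$$
We integrate (6) over the layer $S_\varepsilon=\{x\in\Omega:\delta(x)<\varepsilon\}$, for small $\varepsilon$. Such layer averages are also used in [2, 21].

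For each $\theta\in\partial\Omega$, the set $S_\varepsilon\cap B_\varepsilon(\theta)$ contains a ball of radius $\varepsilon/4$ on which $\delta\ge\varepsilon/4$. Since $h\not\equiv0$, (4) gives
$$\int_{S_\varepsilon}M[h]\ge c\,\varepsilon^s\qquad\text{with }c>0.$$

Next, (4) and (K1) give
$$G[\chi_{S_\varepsilon}](x)\le C\delta(x)^s\Big(\int_{B_\varepsilon(x)}|x-y|^{s-n}dy+\varepsilon^s\!\int_{S_\varepsilon\setminus B_\varepsilon(x)}|x-y|^{-n}dy\Big)\le C\varepsilon^s\delta(x)^s .$$
The last step uses $|S_\varepsilon\cap B_R(x)|\le C\varepsilon R^{n-1}$ on dyadic annuli. For fixed $x$, (K1) also gives $G[\chi_{S_\varepsilon}](x)=O(\varepsilon^{1+s})$. By dominated convergence,
$$\int_{S_\varepsilon}G[\psi]=\int_\Omega\psi\,G[\chi_{S_\varepsilon}]=o(\varepsilon^s).$$

Finally, $(u^+)^{p^*}\le T^{p^*}+\psi/b$, so $(u^+)^{p^*}\delta^s$ is integrable. Hölder's inequality gives
$$\int_{S_\varepsilon}u^+\le\Big(\int_{S_\varepsilon}(u^+)^{p^*}\delta^s\Big)^{1/p^*}\Big(\int_{S_\varepsilon}\delta^{-\frac{1-s}2}\Big)^{\frac{2s}{1+s}}=o(1)\,\varepsilon^s .$$
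These three estimates contradict (6). ∎

*Proof of iii).* Let $u_1,u_2$ be nonnegative weak solutions, and put $\psi=f(\cdot,u_1)-f(\cdot,u_2)$. Then $u_1-u_2=G[\psi^-]-G[\psi^+]$. By monotonicity of $f$, this is positive almost everywhere on $\{\psi>0\}$. Lemma 2.2.2 gives $G[\psi^+]\le G[\psi^-]$ in $\Omega$, that is, $u_1\ge u_2$. Exchanging the two solutions gives equality. ∎

## References

[1] N. Abatangelo, *Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian*, arXiv:1310.3193; Discrete Contin. Dyn. Syst. 35 (2015), 5555–5607. Statements and numbers refer to the October 2013 preprint.

[2] N. Abatangelo, D. Gómez-Castro, J. L. Vázquez, *Singular boundary behaviour and large solutions for fractional elliptic equations*, J. Lond. Math. Soc. 107 (2023).

[3] A. Baalal, W. Hansen, *Nonlinear perturbation of balayage spaces*, Ann. Acad. Sci. Fenn. Math. 27 (2002).

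[4] I. Biočić, Z. Vondraček, V. Wagner, *Semilinear equations for non-local operators: beyond the fractional Laplacian*, Nonlinear Anal. 207 (2021); arXiv:2010.06240.

[5] K. Bogdan, *The boundary Harnack principle for the fractional Laplacian*, Studia Math. 123 (1997), 43–80.

[6] K. Bogdan, *Representation of $\alpha$-harmonic functions in Lipschitz domains*, Hiroshima Math. J. 29 (1999), 227–243.

[7] K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song, Z. Vondraček, *Potential analysis of stable processes and its extensions*, Lecture Notes in Math. 1980, Springer, 2009.

[8] K. Bogdan, W. Hansen, *Positive harmonically bounded solutions for semi-linear equations*, J. Differential Equations 443 (2025); arXiv:2212.13999.

[9] K. Bogdan, S. Jarohs, E. Kania, *Semilinear Dirichlet problem for the fractional Laplacian*, Nonlinear Anal. 193 (2020).

[10] H. Brezis, W. A. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973), 565–590.

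[11] H. Chen, P. Felmer, A. Quaas, *Large solutions to elliptic equations involving fractional Laplacian*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).

[12] Z.-Q. Chen, R. Song, *Estimates on Green functions and Poisson kernels for symmetric stable processes*, Math. Ann. 312 (1998), 465–501.

[13] I. Chowdhury, N. N. Dattatreya, *Large solutions for fractional Laplacian on infinite cylindrical domains*, arXiv:2607.25906.

[14] S. Dipierro, O. Savin, E. Valdinoci, *All functions are locally $s$-harmonic up to a small error*, J. Eur. Math. Soc. 19 (2017), 957–966.

[15] C. Fabre, J.-P. Puel, E. Zuazua, *Approximate controllability of the semilinear heat equation*, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995), 31–61.

[16] P. Felmer, A. Quaas, *Boundary blow up solutions for fractional elliptic equations*, Asymptot. Anal. 78 (2012), 123–144.

[17] T. Ghosh, M. Salo, G. Uhlmann, *The Calderón problem for the fractional Schrödinger equation*, Anal. PDE 13 (2020), 455–475.

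[18] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957), 503–510.

[19] N. V. Krylov, *On the paper "All functions are locally s-harmonic up to a small error" by Dipierro, Savin, and Valdinoci*, arXiv:1810.07648.

[20] T. Kulczycki, *Properties of Green function of symmetric stable processes*, Probab. Math. Statist. 17 (1997), 339–364.

[21] C. Li, C. Liu, *Uniqueness and some related estimates for Dirichlet problem with fractional Laplacian*, arXiv:2206.12548.

[22] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957), 1641–1647.

[23] X. Ros-Oton, J. Serra, *The Dirichlet problem for the fractional Laplacian: regularity up to the boundary*, J. Math. Pures Appl. 101 (2014), 275–302.
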